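# Dimensions of Box Faces and Cut Faces of Lifted Multicut Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vertices of a *lifted multicut polytope* encode the decompositions of a graph $G=(V,E)$ on the edges of an augmentation $\widehat G=(V,E\cup F)$. Naumann, Irmai, Zhao and Andres (2024) characterize the lower box inequalities that define facets, and they prove that recognizing facet-defining cut inequalities is NP-hard. We strengthen both results. Firstly, we give the affine hull and the dimension, in closed form, of the face defined by any connected set of lower box inequalities. Secondly, we characterize the facet-defining cut inequalities for arbitrary $F$. The condition is decidable in polynomial time if $G$ is planar or of bounded genus, and whenever a parameter that we call the width of the cut is at most two. Thirdly, we show that the problem is NP-complete for cuts of width three in subcubic graphs, and also when $\widehat G$ is complete.

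## 1 Introduction

A *decomposition* of a graph $G=(V,E)$ partitions $V$ into parts that induce connected subgraphs. The *lifted multicut problem* (Keuper et al., 2015) asks for a cheapest decomposition, where costs are charged for separating certain pairs of nodes. These pairs are the edges of $G$ and a set $F$ of non-edges.

**Definition 1** (Horňáková et al., 2017). Let $G=(V,E)$ be a connected graph, let $F\subseteq\binom V2\setminus E$, and let $\widehat G=(V,\widehat E)$ with $\widehat E=E\cup F$. For any decomposition $\Pi$ of $G$, define $x^\Pi\in\{0,1\}^{\widehat E}$ by $x^\Pi_{st}=0$ if and only if $s$ and $t$ lie in one part of $\Pi$. The *lifted multicut polytope* $\Xi_{G\widehat G}$ is the convex hull of these vectors.

Two classes of inequalities from the standard formulation concern us:

$$0\le x_e\qquad\text{for } e\in\widehat E, \tag{1}$$

$$1-x_{uw}\le\sum_{e\in\delta}(1-x_e)\qquad\text{for } uw\in F \text{ and any } uw\text{-cut }\delta\text{ of }G. \tag{2}$$

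Naumann et al. (2024) determine when a *lower box inequality* (1) defines a facet. For a *cut inequality* (2), they do so in the case $|F|=1$, and they show that the question is NP-hard. We go beyond these results in three ways.

1. For any connected set $M\subseteq\widehat E$, we determine the affine hull and the dimension of the face on which (1) is tight for all $e\in M$ (Theorem 1). The known characterization is the case of one edge and codimension one.
2. For arbitrary $F$, we determine the affine hull of the face defined by (2). We compute it in polynomial time for cuts of width at most two and for graphs on any fixed surface (Theorem 2). Only $G$ is restricted here, and $\widehat G$ may be complete.
3. Recognizing cut facets is NP-complete for width three, even in subcubic graphs. It is also NP-complete for complete $\widehat G$ (Theorem 3).

## 2 Related Work

Keuper et al. (2015) introduce lifted multicuts for decomposing pixel grids and surface meshes. Theorem 2 covers planar grids and meshes of bounded genus. Horňáková et al. (2017) and Andres et al. (2023) prove that the polytope is full-dimensional and give necessary conditions for (1) and (2) to define facets. The former also show that several problems about must-join and must-cut constraints are NP-hard.

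Closest to this article is the work of Naumann et al. (2024). From it we take the role of two-node separators for box faces, the role of paths that meet a cut only once, and the outline of our reduction from 3-SAT. Andres et al. (2026) obtain efficiently decidable facet conditions for the multi-separator polytope, in which node separators replace cuts. They contrast this with the hardness of cut facets.

For $|F|=1$, the facet question resembles the search for induced paths and cycles through given nodes. That search is tractable in planar graphs (McDiarmid et al., 1994) and on fixed surfaces (Schrijver, 1993). For general $F$, finding one solution does not suffice, as we need the linear span of all solutions.

Our algorithm uses three known ideas, which we prove in the form we need. The vanishing of low-degree polynomials on the solutions of a 2-CNF can be tested efficiently (Mastrolilli, 2019). Short certificates yield shallow decision trees (Blum and Impagliazzo, 1987). Tree–cotree decompositions cut a surface into a disc (Eppstein, 2003).

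## 3 Preliminaries

Throughout, $G$ and $\widehat G$ are as in Definition 1, $n=|V|$, and $\Xi=\Xi_{G\widehat G}$. A node set is *connected* if it is non-empty and induces a connected subgraph of $G$. As in Andres et al. (2023), a *$uw$-cut* consists of the edges of $G$ between connected sets $U\ni u$ and $W\ni w$ that partition $V$. We call $U$ and $W$ its *sides*.

We write $\mathbb 1_A$ for the characteristic vector of a set $A$. For disjoint $A,B\subseteq V$, let $[A,B]\in\{0,1\}^{\widehat E}$ be the characteristic vector of the edges of $\widehat G$ between $A$ and $B$. We omit braces around single nodes, so $[A,B]=\sum_{s\in A}\sum_{t\in B}[s,t]$.

Horňáková et al. (2017) prove, for every connected graph and every augmentation, that

$$\dim\Xi_{G\widehat G}=|\widehat E|. \tag{3}$$

Applying this to a contraction of $G$ gives the following tool.

**Lemma 1.** *For any decomposition $\Pi$ of $G$ and any distinct $P,Q\in\Pi$, the vector $[P,Q]$ is a linear combination of vectors $x^{\Pi'}$ of decompositions $\Pi'$ whose parts are unions of parts of $\Pi$.*

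*Proof.* Contract every part of $\Pi$, and augment the resulting connected graph to the complete graph on $\Pi$. By (3), the vertices of its lifted multicut polytope span $\mathbb R^{\binom\Pi2}$. The linear map $y\mapsto\sum_{PQ}y_{PQ}[P,Q]$ sends these vertices to the vectors $x^{\Pi'}$, and it sends the unit vectors to the vectors $[P,Q]$. ∎

## 4 Lower Box Faces

In this section, we determine the faces

$$\Xi_M=\{x\in\Xi\mid x_e=0\text{ for all }e\in M\},\qquad\emptyset\ne M\subseteq\widehat E,$$

for which the graph $(T,M)$ with $T=\bigcup M$ is connected.

Call a node set a *$T$-separator* if it meets every connected set that contains $T$. Let $C\supseteq T$ be the set of nodes $v$ for which $\{v\}$ is a $T$-separator. Let $S$ be the set of edges of $\widehat G$ that are $T$-separators, and let $H=(V,S)$. Finally, let $\beta$ be the number of components of $H$ that are bipartite and disjoint from $C$, including isolated nodes outside $C$. All of these can be computed with one graph search per node and per edge.

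**Theorem 1.** *For any connected graph $G$, any augmentation $\widehat G$ and any non-empty $M\subseteq\widehat E$ such that $(T,M)$ is connected,*

$$\operatorname{aff}\Xi_M=\bigl\{x\in\mathbb R^{\widehat E}\bigm|\exists\pi\in\mathbb R^V:\ \pi|_C=0\text{ and }x_{st}=\pi_s+\pi_t\text{ for all }st\in S\bigr\} \tag{4}$$

*and*

$$\dim\Xi_M=|\widehat E|-|S|+|V\setminus C|-\beta. \tag{5}$$

For a single inequality, the formula counts cycles. Let $H/C$ be the multigraph obtained from $H$ by identifying all nodes of $C$, keeping loops and parallel edges. The *cycle rank* of a multigraph is its number of edges, minus its number of nodes, plus its number of components.

**Corollary 1.** *For any $uw\in\widehat E$ and $M=\{uw\}$, the codimension of $\Xi_M$ equals the cycle rank of $H/C$.*

Thus, $0\le x_{uw}$ defines a facet if and only if the loop $uw$ is the only cycle of $H/C$. Equivalently, $H$ has no cycle, and no path between distinct nodes of $C$ other than the edge $uw$. This is the characterization by Naumann et al. (2024).

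Unless P = NP, no efficiently computable formula exists without the assumption on $M$.

**Proposition 1.** *Computing $\dim\Xi_M$ is NP-hard if $(T,M)$ has two components, even if one of them is a single edge.*

We now prove these three statements in order.

*Proof of Theorem 1.* Let $\Lambda$ be the linear space on the right of (4). Since $(T,M)$ is connected, the vertices of $\Xi_M$ are the vectors $x^\Pi$ for which some part $P\in\Pi$ contains $T$. One of them is $0$, so $\operatorname{aff}\Xi_M$ is a linear space.

Consider such a vertex and put $\pi=\mathbb 1_{V\setminus P}$. We have $C\subseteq P$, and every $st\in S$ has an end in $P$. Hence $\pi|_C=0$ and $x^\Pi_{st}=\pi_s+\pi_t$ for $st\in S$. This shows $\operatorname{aff}\Xi_M\subseteq\Lambda$.

For the converse, let $S(v)$ be the set of edges in $S$ that contain $v$. The space $\Lambda$ is spanned by the vectors $[s,t]$ with $st\in\widehat E\setminus S$ and the vectors $\mathbb 1_{S(v)}$ with $v\notin C$.

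Let $st\in\widehat E\setminus S$. Some connected set $P\supseteq T$ avoids $s$ and $t$. Apply Lemma 1 to the decomposition into $P$ and singletons. All its coarsenings give vertices of $\Xi_M$, so $[s,t]\in\operatorname{aff}\Xi_M$.

Let $v\notin C$. Some connected set $P\supseteq T$ avoids $v$, and Lemma 1 gives $[v,P]\in\operatorname{aff}\Xi_M$ in the same way. Every edge of $S(v)$ has its other end in $P$. Therefore $[v,P]-\mathbb 1_{S(v)}$ is a sum of vectors $[v,t]$ with $vt\in\widehat E\setminus S$. It follows that $\mathbb 1_{S(v)}\in\operatorname{aff}\Xi_M$, which proves (4).

It remains to find the rank of the map $\pi\mapsto(\pi_s+\pi_t)_{st\in S}$ on $\{\pi\mid\pi|_C=0\}$. An element of the kernel changes sign along every edge of $H$. It thus vanishes on each component that meets $C$ or has an odd cycle, and it has one degree of freedom on each other component. The rank is $|V\setminus C|-\beta$, which proves (5). ∎

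*Proof of Corollary 1.* We first show that $H-C$ is bipartite. This fact and the use of Menger's theorem for it are due to Naumann et al. (2024).

Replace each node of $C$ in $G$ by two copies with the same neighbors. No single node meets all paths from the copies of $u$ to the copies of $w$. By Menger's theorem, there are two disjoint such paths. Their images in $G$ are connected sets $P_1,P_2\supseteq\{u,w\}$ with $P_1\cap P_2\subseteq C$. Every edge of $H-C$ meets both sets, so it has exactly one end in $P_1$. Hence $H-C$ is bipartite.

Consequently, $H/C$ has $\beta+1$ components. It has $|S|$ edges and $|V\setminus C|+1$ nodes. Its cycle rank is $|S|-|V\setminus C|+\beta$, which is the codimension by (5). ∎

*Proof of Proposition 1.* Given a graph $G$ and disjoint node sets $T_1,T_2$, it is NP-complete to decide whether there are disjoint connected sets containing $T_1$ and $T_2$, respectively, even if $|T_1|=2$ (van 't Hof et al., 2009). We may assume that $G$ is connected and $|T_2|\ge2$.

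Let $\widehat G$ be complete. Let $M$ consist of a spanning tree on $T_1$ and one on $T_2$, and let $e$ join $T_1$ to $T_2$. The two sets exist if and only if $x_e=1$ for some vertex $x$ of $\Xi_M$. This holds if and only if $\dim\Xi_M>\dim\Xi_{M\cup\{e\}}$. The right-hand side is given by Theorem 1. ∎

## 5 Deciding Cut Facets in Polynomial Time

In this section, we determine the face $\Xi_\delta$ on which (2) is tight. Fix $f=uw\in F$ and a $uw$-cut $\delta$ with sides $U\ni u$ and $W\ni w$. Let $\widehat\delta$ be the set of all edges of $\widehat G$ between $U$ and $W$. Let $\partial=\bigcup\delta$ be the set of *boundary nodes*. We need two definitions.

**Definition 2.** The *width* of a subgraph $H$ of $G$ is the largest number of boundary nodes that are adjacent in $H$ to both of two node sets, where these sets are connected in $H$, disjoint, and not joined by an edge of $H$. It is zero if no such sets exist. The *width of $\delta$* is the larger of the widths of $G[U]$ and $G[W]$.

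Deleting nodes does not increase the width, and a path has width at most one.

**Definition 3.** Let $d=ab\in\delta$ with $a\in U$ and $b\in W$. A set $Z\subseteq\partial$ is *$d$-blocking* if

- $Z$ meets every edge of $\delta\setminus\{d\}$,
- $G[U]-Z$ contains a $ua$-path, and
- $G[W]-Z$ contains a $wb$-path.

For such $Z$, let $R_U(Z)$ be the node set of the component of $u$ in $G[U]-Z$. Let $K_U(Z)$ be the set of nodes that lie on every $ua$-path in $G[U]-Z$. The nodes of $R_U(Z)\setminus K_U(Z)$ are *free* for $Z$. Define $R_W(Z)$, $K_W(Z)$ and the free nodes of $W$ likewise. Let $L_d(Z)$ be the span of

$$[K_U(Z),K_W(Z)],\qquad[s,K_W(Z)],\qquad[K_U(Z),t],\qquad[s,t], \tag{6}$$

where $s\in U$ and $t\in W$ range over the free nodes.

Equivalently, $L_d(Z)$ is the span of all $[A,B]$ with

$$K_U(Z)\subseteq A\subseteq R_U(Z),\qquad K_W(Z)\subseteq B\subseteq R_W(Z). \tag{7}$$

Let $L_d$ be the sum of the spaces $L_d(Z)$ over all $d$-blocking sets $Z$, and let $L=\sum_{d\in\delta}L_d$.

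**Theorem 2.** *For any connected graph $G$, any augmentation $\widehat G$, any $f\in F$ and any $f$-cut $\delta$, we have $\dim\Xi_\delta=|\widehat E\setminus\widehat\delta|+\dim L$. In particular, (2) defines a facet if and only if $\dim L=|\widehat\delta|-1$. The affine hull of $\Xi_\delta$ can be computed, and this condition decided,*

1. *in polynomial time if $\delta$ has width at most two, which holds for every cut if $G$ is planar or, more generally, has no $K_{3,3}$ minor;*
2. *in polynomial time if $G$ has Euler genus at most $g$, for any fixed $g$;*
3. *in time $2^{|\delta|}n^{O(1)}$ in general.*

The proof rests on three lemmata. A *$d$-pair* is a pair $(A,B)$ of connected sets with $u\in A\subseteq U$ and $w\in B\subseteq W$ such that $d$ is the only edge of $G$ between $A$ and $B$. This extends the $f_d$-paths of Naumann et al. (2024) from paths to connected sets.

**Lemma 2.** *For any $d\in\delta$, the space $L_d$ is spanned by the vectors $[A,B]$ of the $d$-pairs. Moreover,*

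$$\operatorname{aff}\Xi_\delta=\mathbb 1_{\widehat E}+\bigl(\mathbb R^{\widehat E\setminus\widehat\delta}\oplus L\bigr).$$

A *system of spokes* is a family of paths in $G[U]$ and $G[W]$, each with at most one boundary node, such that both graphs have width at most two once the nodes of these paths are deleted. The paths need not be disjoint.

**Lemma 3.** *If $G$ has no $K_{3,3}$ minor, then $\delta$ has width at most two. For any fixed $g$, if $G$ has Euler genus at most $g$, then a system of at most $4g$ spokes can be found in polynomial time.*

**Lemma 4.** *Given a system of $h\le n$ spokes and any $d\in\delta$, a basis of $L_d$ can be computed in time $n^{O(h+1)}$.*

We derive the theorem from the lemmata and then turn to their proofs.

*Proof of Theorem 2.* The dimension and the facet condition follow from Lemma 2 and (3). Items 1 and 2 follow from Lemmata 3 and 4, with $h=0$ and $h\le4g$, respectively.

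For Item 3, let $Z$ be $d$-blocking. Choose one end in $Z$ of every edge of $\delta\setminus\{d\}$. The chosen nodes form a $d$-blocking set $Z'\subseteq Z$, and $L_d(Z)\subseteq L_d(Z')$ by (7). It thus suffices to collect the vectors (6) for at most $2^{|\delta|-1}$ sets per edge $d$. ∎

*Proof of Lemma 2.* If $(A,B)$ is a $d$-pair, then $Z=\partial\setminus(A\cup B)$ is $d$-blocking and (7) holds. Hence $[A,B]\in L_d$.

Conversely, let $Z$ be $d$-blocking. Let $\mathcal A$ consist of the connected sets $A$ with $\{u,a\}\subseteq A\subseteq R_U(Z)$, and define $\mathcal B$ likewise in $W$. Every element of $\mathcal A\times\mathcal B$ is a $d$-pair.

Let $s\in U$ be free. In $G[R_U(Z)]$, take a $ua$-path that avoids $s$, together with a shortest path from it to $s$. If $A$ is the node set of their union, then both $A$ and $A\setminus\{s\}$ lie in $\mathcal A$. So the span of $\{\mathbb 1_A\mid A\in\mathcal A\}$ contains $\mathbb 1_{\{s\}}$ for every free $s$. Since $R_U(Z)\in\mathcal A$, it also contains $\mathbb 1_{K_U(Z)}$. The same holds in $W$. As $[A,B]$ is bilinear in $(\mathbb 1_A,\mathbb 1_B)$, all vectors (6) are linear combinations of vectors of $d$-pairs.

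For the second statement, note that $x^\Pi\in\Xi_\delta$ holds in exactly two cases.

In the first case, no edge of $\delta$ lies within a part. Then $\Pi$ consists of an arbitrary decomposition of $G[U]$ and an arbitrary decomposition of $G[W]$. By (3), applied to both sides, these vertices have the affine hull $\mathbb 1_{\widehat E}+\mathbb R^{\widehat E\setminus\widehat\delta}$.

In the second case, $u$ and $w$ lie in one part $P$, and exactly one edge $d\in\delta$ lies within a part. Then $P$ is the only part that meets both sides, and $d$ is a bridge of $G[P]$. So $(A,B)=(P\cap U,P\cap W)$ is a $d$-pair, and $x^\Pi$ agrees with $\mathbb 1_{\widehat E}-[A,B]$ on $\widehat\delta$. Every $d$-pair arises in this way, from the decomposition into $A\cup B$ and singletons. The statement follows. ∎

*Proof of Lemma 3.* By symmetry, it suffices to treat the side $U$, with at most $2g$ spokes in the second statement. Let $G'$ be the simple graph obtained from $G$ by contracting $W$ to a node $r$. The neighbors of $r$ are the boundary nodes in $U$.

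Suppose that $G[U]-X$ has width at least three, for some $X\subseteq U$. The two sets from Definition 2 and the node $r$ then have three common neighbors, so $G'-X$ has a $K_{3,3}$ minor. Taking $X=\emptyset$ proves the first statement. For the second, it suffices to find at most $2g$ paths in $G[U]$, each with at most one boundary node, whose deletion makes $G'$ planar.

For every fixed surface, an embedding can be found in linear time if one exists (Mohar, 1999). As $G'$ is a minor of $G$, we thus obtain a cellular embedding of $G'$ in a surface $\Sigma$ of Euler genus $g'\le g$.

Take a breadth-first search tree of $G'$ rooted at $r$. A tree does not separate $\Sigma$, so the non-tree edges contain a spanning tree of the dual graph. By Euler's formula, exactly $g'$ edges belong to neither tree. The faces, glued along the edges of the dual tree, form an open disc. This disc is the complement in $\Sigma$ of the search tree and the $g'$ remaining edges.

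From the latter subgraph, repeatedly delete nodes of degree one other than $r$. The complement remains an open disc. The resulting subgraph $\Gamma$ consists of $r$, the $g'$ edges, and the tree paths from their ends to $r$. These are at most $2g$ shortest paths. Without $r$, each is empty or a path in $G[U]$ with exactly one boundary node.

Let $X=V(\Gamma)\setminus\{r\}$. Collapsing $\Gamma$ to a point turns $\Sigma$ into the one-point compactification of an open disc, which is a sphere. The drawing of $G'-X$ meets $\Gamma$ only in $r$, so it remains an embedding. Hence $G'-X$ is planar. ∎

*Proof of Lemma 4.* Let $d=ab$, $\ell=16h+1$ and $D=8\ell$. We describe the $d$-blocking sets by 2-CNFs, select few solutions of each, and show that these suffice. Claims 1–3 are proven in the appendix.

**Describing the blocking sets.** A *link* is a triple $(H,p,q)$, where $H$ is a subgraph of $G[U]$ or $G[W]$ of width at most two and $p,q\in V(H)$. A set $Z\subseteq\partial$ *respects* the link if $H-Z$ contains a $pq$-path. We observe:

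$$Z\text{ respects a link if and only if every }Y\subseteq Z\text{ with }|Y|\le2\text{ does.} \tag{8}$$

Indeed, subsets of a respecting set respect the link. Conversely, let $Y$ be a minimal set that does not respect it. If $Y$ contains $p$ or $q$, then $|Y|=1$. Otherwise, every node of $Y$ is adjacent to both the component of $p$ and the component of $q$ in $H-Y$. Then $|Y|\le2$ by the bound on the width.

A *route* from $p$ to $q$ in a graph $G'$ is a sequence of at most $\ell$ links $(H_j,p_{j-1},p_j)$ with $H_j\subseteq G'$ that starts at $p$ and ends at $q$. A set respects a route if it respects all its links.

**Claim 1.** *Let $G'$ arise from $G[U]$ or $G[W]$ by deleting at most one node, and let $p,q\in V(G')$. In time $n^{O(h+1)}$, one can list routes from $p$ to $q$ in $G'$ such that, for every $Z\subseteq\partial$, the graph $G'-Z$ contains a $pq$-path if and only if $Z$ respects a listed route.*

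We use two kinds of *plans* for $U$:

- A *plain plan* is a listed route from $u$ to $a$ in $G[U]$.
- For $s\in U\setminus\{u,a\}$, an *$s$-plan* consists of a listed route from $u$ to $a$ in $G[U]-s$ and a listed route from $u$ to $s$ in $G[U]$.

Plans for $W$ are defined likewise. Given one plan for each side, let $\mathcal Z$ be the family of all $Z\subseteq\partial$ that meet every edge of $\delta\setminus\{d\}$ and respect all routes of both plans. There are $n^{O(h+1)}$ such families. By (8), each is the solution set of an efficiently computable 2-CNF in the variables "$v\in Z$".

Every member of $\mathcal Z$ is $d$-blocking. If one of the plans is an $s$-plan, then $s$ is free for every member. Conversely, every $d$-blocking set respects a plain plan on each side, and an $s$-plan for each of its free nodes $s$.

**Selecting solutions.** We write $\triangle$ for the symmetric difference.

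**Claim 2.** *Given a 2-CNF with solution set $\emptyset\ne\mathcal Z\subseteq2^\partial$, one can compute in time $n^{O(D)}$ a family $\mathcal Z_0\subseteq\mathcal Z$ and a set $Z_0\in\mathcal Z_0$ with the following property. For any $Z\in\mathcal Z\setminus\mathcal Z_0$, there are disjoint non-empty sets $N_1,\dots,N_{D+1}\subseteq Z\triangle Z_0$ such that*

$$Z(\xi):=Z\,\triangle\bigcup_{i:\,\xi_i=1}N_i\ \in\ \mathcal Z\qquad\text{for all }\xi\in\{0,1\}^{D+1}. \tag{9}$$

The algorithm computes $\mathcal Z_0$ for every pair of plans whose 2-CNF is satisfiable. It returns a basis of the sum $L'$ of the spaces $L_d(Z)$ over all selected sets $Z$. This takes time $n^{O(h+1)}$, and $L'\subseteq L_d$.

**Showing that the selection suffices.** We use the following claim.

**Claim 3.** *Suppose that the sets $Z(\xi)$ in (9) are $d$-blocking and respect one common route from $u$ to $a$ in $G[U]$. Then there are sets $A(\xi)$ with*

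$$K_U(Z(\xi))\subseteq A(\xi)\subseteq R_U(Z(\xi))$$

*such that every coordinate of $\mathbb 1_{A(\xi)}$ is a polynomial in $\xi$ of degree at most $4\ell$. The analogous statement gives sets $B(\xi)$ in $W$.*

Every monomial of degree at most $D$ misses one of the $D+1$ variables. With $|\xi|=\sum_i\xi_i$, every polynomial $p$ of degree at most $D$ therefore satisfies

$$\sum_{\xi\in\{0,1\}^{D+1}}(-1)^{|\xi|}p(\xi)=0. \tag{10}$$

We show in three steps that $L'$ contains the vectors (6) of every $d$-blocking set.

*Step 1: the vectors $[s,t]$.* Suppose that $s\in U$ and $t\in W$ are both free for some $d$-blocking set. Then $\mathcal Z\neq\emptyset$ for some $s$-plan and some $t$-plan. Both nodes are free for the corresponding $Z_0$. Hence $[s,t]\in L_d(Z_0)\subseteq L'$.

*Step 2: the vectors $[s,K_W(Z)]$ and $[K_U(Z),t]$.* By symmetry, we treat only the former. Fix an $s$-plan for $U$ and a plain plan for $W$ with $\mathcal Z\ne\emptyset$. We show $[s,K_W(Z)]\in L'$ for all $Z\in\mathcal Z$, by induction on $|Z\triangle Z_0|$.

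For $Z\in\mathcal Z_0$, this holds by construction. Otherwise, take $Z(\xi)$ from Claim 2 and $B(\xi)$ from Claim 3. The node $s$ and all nodes of $B(\xi)\setminus K_W(Z(\xi))$ are free for $Z(\xi)$. By Step 1,

$$[s,B(\xi)]-[s,K_W(Z(\xi))]\in L'.$$

Applying (10) to each coordinate of $[s,B(\xi)]$ gives

$$\sum_\xi(-1)^{|\xi|}\,[s,K_W(Z(\xi))]\in L'.$$

For $\xi\ne0$, we have $|Z(\xi)\triangle Z_0|<|Z\triangle Z_0|$, so the corresponding term lies in $L'$ by induction. Thus, the term for $\xi=0$ lies in $L'$ too.

*Step 3: the vectors $[K_U(Z),K_W(Z)]$.* Fix two plain plans and use the same induction. For $Z\in\mathcal Z\setminus\mathcal Z_0$, take $Z(\xi)$, $A(\xi)$ and $B(\xi)$ from Claims 2 and 3. The difference

$$[A(\xi),B(\xi)]-[K_U(Z(\xi)),K_W(Z(\xi))]$$

is a sum of vectors treated in Steps 1 and 2, so it lies in $L'$. The coordinates of $[A(\xi),B(\xi)]$ have degree at most $8\ell=D$. By (10),

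$$\sum_\xi(-1)^{|\xi|}\,[K_U(Z(\xi)),K_W(Z(\xi))]\in L'.$$

By induction, all terms with $\xi\ne0$ lie in $L'$, and hence so does the remaining one.

Together, the three steps give $L'=L_d$. ∎

## 6 NP-Completeness for Width Three and for Complete Lifting

In this section, we show that the bound on the width in Theorem 2 is best possible unless P = NP. We also show that the exponent in Item 3 has the right order under the exponential time hypothesis (ETH).

**Theorem 3.** *Deciding whether a cut inequality (2) defines a facet of $\Xi_{G\widehat G}$ is NP-complete. This remains true under either of the following restrictions:*

1. *$F=\{f\}$, the graph $G$ has maximum degree three, and $\delta$ is a matching of width at most three.*
2. *$\widehat G$ is complete.*

*Unless ETH fails, neither case can be decided in time $2^{o(|\delta|)}n^{O(1)}$.*

Like Naumann et al. (2024), we place clauses on one side of the cut and variables on the other. They use a node of large degree to provide $d$-pairs for all but one edge $d$. In Case 1, we avoid such a node by preparing the formula and ordering the occurrences of each literal. In Case 2, we use one such node on each side.

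*Proof.* By Lemma 2 and Theorem 2, a facet is certified by $|\widehat\delta|-1$ pairs, each a $d$-pair for some $d$, whose vectors are linearly independent. So the problem is in NP.

Both reductions use one observation. Suppose that $L$ contains the unit vector of every edge in $\widehat\delta\setminus(\delta\cup\{f\})$. Modulo these unit vectors, every $d$-pair has the vector $\mathbb 1_{\{d,f\}}$. Under this supposition,

$$\text{(2) defines a facet}\iff\text{a }d\text{-pair exists for every }d\in\delta. \tag{11}$$

For $F=\{f\}$, the supposition is void, and (11) is the criterion of Naumann et al. (2024).

**The formula.** Given a 3-CNF, introduce new variables $r_0,r_1,r_2,\dots$. Replace the $j$-th clause $\lambda_1\vee\lambda_2\vee\lambda_3$ by

$$(\lambda_1\vee\lambda_2\vee r_j)\wedge(\neg r_j\vee\lambda_3\vee r_0).$$

Remove repeated literals within clauses, and append the clause $\neg r_0$. The result $\Phi=C_1\wedge\dots\wedge C_m$ is satisfiable if and only if the given formula is. Fix an assignment $\alpha$ that makes all new variables true. It satisfies $C_1,\dots,C_{m-1}$.

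**Case 1.** For each clause, with $k\le3$ literals, take two paths $p_1\dots p_k$ and $q_1\dots q_k$. Add an *occurrence node* $o_i$ for the $i$-th literal, with edges $p_io_i$ and $o_iq_i$. This gadget has entry $p_1$ and exit $q_1$. Join the exit of each gadget to the entry of the next, in the order of the clauses. Join a new node $u$ to the first entry and a new node $a$ to the last exit. This is $G[U]$.

For each variable, take an entry and an exit joined by two internally disjoint paths, one *branch* for each of its two literals. The interior of the branch of $\lambda$ consists of one auxiliary node, followed by a copy $o'$ of each occurrence node $o$ of $\lambda$. From entry to exit, the copies appear in the order of their clauses. Chain these gadgets in the same way, from a new node $b$ to a new node $w$. This is $G[W]$.

Let $\delta$ consist of $ab$ and all edges $oo'$, and let $F=\{uw\}$. Then $G$ has maximum degree three, and $\delta$ is a matching with $|\delta|=O(m)$.

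We check the width. Any two common neighbors of the sets in Definition 2 lie on a common cycle. In $G[U]$, all common neighbors therefore lie in one gadget if there are at least two, and a gadget has at most three boundary nodes. In $G[W]$, three common neighbors would give a $K_{2,3}$ minor, but $G[W]$ is outerplanar. So $\delta$ has width at most three.

Next, we show that every edge $oo'$ has an $oo'$-pair. Let $o$ belong to $C_j$. Let $A$ be a path from $u$ to $o$ whose other boundary nodes are occurrences in $C_1,\dots,C_{j-1}$ that are true under $\alpha$. Let $B$ be the path that runs from $o'$ along its branch to the exit, and then to $w$ through branches of literals that are false under $\alpha$. Every boundary node of $B$ other than $o'$ is the copy of a false occurrence or of an occurrence in a clause after $C_j$. Hence $oo'$ is the only edge between $A$ and $B$.

Finally, we show that an $ab$-pair exists if and only if $\Phi$ is satisfiable. Given a satisfying assignment, take a $ua$-path through one true occurrence per clause, and the $bw$-path through the false branches. These form an $ab$-pair.

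Conversely, let $(A,B)$ be an $ab$-pair. For each variable, $B$ contains an entire branch. Choose one such branch and make its literal false. For each clause, $A$ contains an occurrence node $o$. Since $o'\notin B$, the literal of $o$ is true. So $\Phi$ is satisfied.

By (11), the inequality defines a facet if and only if $\Phi$ is satisfiable.

**Case 2.** We extend $G$ to a graph $G^+$ with sides

$$U^+=U\cup\{u',a_1,a_2,a_3\},\qquad W^+=W\cup\{w',b_1,b_2,b_3\}.$$

Join $u'$ to all other nodes of $U^+$ and to $b$. Join $w'$ to all other nodes of $W^+$ and to $a$. Add the edges $ua_i$, $a_ib_i$ and $b_iw$ for $i=1,2,3$. The new cut is

$$\delta^+=\delta\cup\{u'b,\ aw',\ a_1b_1,\ a_2b_2,\ a_3b_3\}.$$

Augment $G^+$ to the complete graph, and let $L$ now refer to this instance.

The five new edges of the cut have the pairs $(\{u,u'\},W)$, $(U,\{w,w'\})$ and $(\{u,a_i\},\{w,b_i\})$. Every $d$-pair of $G$ is a $d$-pair of $G^+$. An $ab$-pair of $G^+$ avoids $u'$ and $w'$, so removing all $a_i$ and $b_i$ from it leaves an $ab$-pair of $G$. Hence all edges of $\delta^+$ have pairs if and only if $\Phi$ is satisfiable. It remains to verify the supposition for (11).

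Let $s\in U^+\setminus\{u\}$ and $t\in W^+\setminus\{w\}$ with $st\notin\delta^+$. Choose sets $A$ and $B$ as follows.

- If $s\ne a$ and $t\ne b$, let $A=\{u,u',s\}$ and $B=\{w,w',t\}$.
- If $s=a$, then $t\notin\{b,w'\}$. Let $A=\{u,u',a\}$, and let $B$ be the node set of a $wt$-path in the connected graph $G^+[W^+]-\{b,w'\}$.
- If $t=b$, proceed symmetrically.

In each case, no edge of $G^+$ joins $A$ to $B$, and the sets $A$, $A\setminus\{s\}$, $B$ and $B\setminus\{t\}$ are connected. The nodes $a_i$ and $b_i$ occur in $A\cup B$ only as $s$ or $t$. So some $i$ has $a_i\notin A$ and $b_i\notin B$. Put $A'=A\cup\{a_i\}$ and $B'=B\cup\{b_i\}$. Then

$$[s,t]=[A',B']-[A'\setminus\{s\},B']-[A',B'\setminus\{t\}]+[A'\setminus\{s\},B'\setminus\{t\}].$$

All four pairs are $a_ib_i$-pairs, so $[s,t]\in L$.

Now let $s\in U^+\setminus\{u\}$, and choose $i$ with $a_i\ne s$. Both $\{u,u',a_i,s\}$ and this set without $s$ form an $a_ib_i$-pair with $\{w,b_i\}$. The difference of their vectors is $[s,w]+[s,b_i]$. We have just shown $[s,b_i]\in L$, so $[s,w]\in L$. Symmetrically, $[u,t]\in L$ for all $t\in W^+\setminus\{w\}$. Thus (11) applies.

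**The lower bound.** Under ETH, 3-SAT with $m$ clauses cannot be decided in time $2^{o(m)}$ (Impagliazzo et al., 2001). Both reductions produce a cut with $O(m)$ edges, which proves the last statement. ∎

## 7 Conclusion

We have determined the affine hulls of connected lower box faces and of cut faces of lifted multicut polytopes. The former have a dimension formula in terms of a graph of separators. The latter can be computed in polynomial time on every fixed surface, whatever the augmentation. In terms of the width of the cut, recognizing cut facets is polynomial up to two and NP-complete from three on.

Our criterion for cut facets is a rank condition, and the degree of the polynomial running time is large. A faster test for planar graphs would be of interest. We also leave open whether Theorem 2 extends to all proper minor-closed classes, and whether $\dim\Xi_M$ can be computed in polynomial time for disconnected $M$ of bounded size.

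## Appendix A: Additional Proofs

*Proof of Claim 1.* Consider the spokes on the side of $G'$. Remove the deleted node from each of them, and split off its boundary node. This leaves at most $4h$ paths, which we call *pieces*. Each piece is a single node or has no boundary node. Let $G^-$ be $G'$ without the nodes of the pieces.

The graph $G^-$, the pieces and the single edges of $G'$ all have width at most two. List all routes from $p$ to $q$ whose links use these graphs. There are $n^{O(\ell)}$ of them. If $Z$ respects one, then $G'-Z$ contains a $pq$-path.

Conversely, let $P$ be a $pq$-path in $G'-Z$. Starting with $v=p$, repeat the following step.

- If $v$ lies in a piece, let $H$ be such a piece, and let $v'$ be the last node of $P$ in $H$. Since $v\notin Z$, this piece is disjoint from $Z$.
- Otherwise, let $H=G^-$. Follow $P$ from $v$ as long as it stays in $G^-$, and let $v'$ be the node reached.

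Append the link $(H,v,v')$. If $v'=q$, stop. Otherwise, append the link formed by the next edge of $P$, and continue from the other end of that edge.

The set $Z$ respects all these links. No piece is chosen twice, and no two consecutive steps use $G^-$. There are thus at most $8h+1$ steps and at most $8h$ edges between them. So the route has at most $\ell$ links and is listed. ∎

*Proof of Claim 2.* Compute a solution $Z_0$, and rewrite the 2-CNF in terms of $Y=Z\triangle Z_0$. Now $Y=\emptyset$ is a solution. Every clause is therefore either an implication $v\in Y\Rightarrow v'\in Y$ or consists of negative literals only. Hence any subset of a solution that is closed under the implications is again a solution.

Let $\mathcal Z_0$ consist of the sets $Y\triangle Z_0$ for which $Y$ is a solution and is the closure of at most $D$ nodes under the implications. This family contains $Z_0$ and can be listed in time $n^{O(D)}$.

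Let $Y$ be any other solution, and consider the digraph of implications on $Y$. The set $Y$ is the closure of one node from each strong component that no arc enters. So there are at least $D+1$ such components. Let $N_1,\dots,N_{D+1}$ be among them. Removing any of these from $Y$ leaves a closed set, and thus a solution. This is (9). ∎

*Proof of Claim 3.* We first recall the argument of Blum and Impagliazzo (1987). Let $\varphi$ and $\psi$ be DNFs that are never true simultaneously, with terms of at most two and at most $j$ literals, respectively. Then some decision tree of depth at most $2j$ outputs $1$ whenever $\varphi$ holds and $0$ whenever $\psi$ holds.

To see this, discard unsatisfiable terms. If one formula has no term left, a constant output suffices. Otherwise, take a term of $\varphi$. It shares a variable with every term of $\psi$, as the two could otherwise be satisfied together. In particular, $j\ge1$. Query its at most two variables. In every branch, the remaining terms of $\psi$ have at most $j-1$ literals, and induction applies.

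For $j=2$, the tree computes a $0/1$-valued polynomial of degree at most four.

Now let $(H,p,q)$ be a link of the route, and let $v\in V(H)$. Consider the conditions

- $\varphi(\xi)$: every $pq$-path in $H-Z(\xi)$ contains $v$;
- $\psi(\xi)$: there is no $pv$-path in $H-Z(\xi)$.

They never hold together, because every $Z(\xi)$ respects the link. The condition $\psi$ says that $Z(\xi)$ does not respect the link $(H,p,v)$. The condition $\varphi$ is constantly true if $v\in\{p,q\}$, and otherwise says that $Z(\xi)$ does not respect the link $(H-v,p,q)$.

Membership of a fixed node in $Z(\xi)$ is a constant or a literal in $\xi$. By (8), both conditions are therefore DNFs with at most two literals per term. We obtain a $0/1$-valued polynomial of degree at most four that is $1$ on $\varphi$ and $0$ on $\psi$. Denote it by $\chi_{k,v}$ for the $k$-th link, and put $\chi_{k,v}=0$ if $v$ is not in the graph of that link.

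Let $A(\xi)$ be the set of nodes $v$ with $\chi_{k,v}(\xi)=1$ for some $k$. The coordinate of $\mathbb 1_{A(\xi)}$ at $v$ is $1-\prod_k(1-\chi_{k,v}(\xi))$, which has degree at most $4\ell$.

If $v\in A(\xi)$, then $\psi$ fails for some link. So $v$ is connected in $G[U]-Z(\xi)$ to the start of that link, and hence to $u$. Thus $v\in R_U(Z(\xi))$.

If $v\notin A(\xi)$, then every link has a path between its ends that avoids both $Z(\xi)$ and $v$. The union of these paths contains a $ua$-path. Thus $v\notin K_U(Z(\xi))$. ∎
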